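\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Optimal estimates for norms of sub-matrices\\ of log-concave random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times N$ random matrix whose entries have an isotropic
log-concave joint distribution. We show that the largest operator norm
$A_{k,m}$ of a $k\times m$ sub-matrix of $A$ is at most a constant times
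$\sqrt k\log(en/k)+\sqrt m\log(eN/m)$, with an exponential tail. This is
optimal. It removes the iterated logarithm, as well as the independence of
the rows, from a theorem of Adamczak, Lata{\l}a, Litvak, Pajor and
Tomczak-Jaegermann. We also prove a Chevet type inequality for such matrices,
and the Restricted Isometry Property with the optimal number of rows. The
proofs combine the recent solution of the Kannan--Lov\'asz--Simonovits
conjecture with a matrix Poincar\'e inequality free of logarithmic factors.
\end{abstract}

\section{Introduction}
\label{intro}

Uniform bounds for the sub-matrices of a random matrix are a basic tool in
covariance estimation and in Compressive Sensing. For sub-gaussian matrices
they follow from a union bound. For log-concave matrices the tails are only
exponential, and the known sharp bounds rely on independence or on symmetry.
The purpose of this paper is to show that neither is needed.

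Let $U_m=U_m(\R^N)$ be the set of unit vectors in $\R^N$ having at most $m$
non-zero coordinates. For an $n\times N$ matrix $A$ and integers
$1\le k\le n$, $1\le m\le N$, put
\[
A_{k,m}=\sup_{x\in U_k(\R^n)}\ \sup_{y\in U_m(\R^N)}\la Ay,x\ra,
\qquad
\delta_m\Big(\frac{A}{\sqrt n}\Big)=\sup_{y\in U_m}\Big|\frac{|Ay|^2}{n}-1\Big|.
\]
The first quantity is the largest operator norm of a $k\times m$ sub-matrix.
The second is the restricted isometry constant. For $m=N$ it is the distance
from the empirical covariance matrix of the rows to the identity.

We call $A$ \emph{isotropic log-concave} if it is so as a random vector in
$\R^{nN}$. Matrices with independent isotropic log-concave rows, or columns,
are examples. If the entries are independent symmetric exponential variables
of variance one, then $\E A_{k,m}$ is of the order
\[
\lambda_{k,m}=\sqrt k\log\Big(\frac{en}{k}\Big)+\sqrt m\log\Big(\frac{eN}{m}\Big)
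\]
(see \cite[Section 4]{unc}). The question is whether this is the worst case.

\medskip

We first recall what is known. For independent rows and $m=N$, the sharp
bound was found in \cite{jams}, along a line of argument begun by Bourgain
\cite{B}. It led to the optimal rate of approximation of the covariance
matrix \cite{jams,cras}. General $k$ and $m$ were treated by Adamczak,
Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann \cite[Theorem 1.2]{ALLPT}.
For independent isotropic log-concave rows, $n\le N$ and $t\ge1$, they proved
\begin{equation}
\label{old}
\PP(A_{k,m}\ge Ct\lambda)\le\exp\big(-t\lambda/\sqrt{\log(3m)}\big),
\end{equation}
where $\lambda=\sqrt k\log(en/k)+\sqrt{\log\log(3m)}\,\sqrt m\log(eN/m)$.
In \cite{unc} the same authors obtained the level $\lambda_{k,m}$ for
\emph{unconditional} isotropic log-concave matrices, by comparison with the
exponential matrix. They showed that this comparison fails without
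unconditionality, and left the general case open.

Two recent results bear on the problem. The Kannan--Lov\'asz--Simonovits
(KLS) conjecture has been proved; see Bizeul, Klartag and Lehec \cite{BKL},
who build on work of Song and Zhang, and also \cite{BK}. In addition,
H.~Zhang \cite{Z} has proved the comparison of weak and strong moments for
log-concave vectors. Either result gives an exponential tail for $A_{k,m}$
above a multiple of its mean, and so removes the factor $\sqrt{\log(3m)}$
from the exponent in \eqref{old}. What remains is to estimate the mean.
Even for the operator norm of a general $n\times n$ isotropic log-concave
matrix, the methods known to us lose a logarithm. Combined with the KLS
theorem, the matrix Poincar\'e inequalities of \cite{ABY,HT} give
$\sqrt n\log n$, and the Gaussian comparison of Eldan and Lehec \cite{EL}
gives $\sqrt{n\log n}$.

\medskip

Our main theorem settles the question. Here and below, $C$ and $c$ are
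positive absolute constants.

\begin{thm}
\label{main}
Let $A$ be an isotropic log-concave $n\times N$ random matrix. For all
$k\le n$, $m\le N$ and $t\ge0$,
\[
\E A_{k,m}\le C\lambda_{k,m}
\qquad\text{and}\qquad
\PP\big(A_{k,m}\ge C(\lambda_{k,m}+t)\big)\le e^{-t}.
\]
In particular, $\E\|A\|\le C(\sqrt n+\sqrt N)$.
\end{thm}

The exponential matrix shows that both the level and the tail are optimal up
to the value of $C$.

The proof uses sparsity only to count the points of a net, and it extends to
arbitrary sets. For a non-empty bounded set $T\subset\R^N$, $T\ne\{0\}$, let
$r(T)=\sup_{y\in T}|y|$ and $w(T)=\E\sup_{y\in T}|\la G,y\ra|$, where $G$ is a
standard Gaussian vector. Put
\[
\widetilde w(T)=w(T)\sqrt{\log\Big(e+\frac{N\,r(T)^2}{w(T)^2}\Big)},
\]
and likewise, with $n$ in place of $N$, for subsets of $\R^n$.

\begin{thm}
\label{chevet}
Let $A$ be an isotropic log-concave $n\times N$ random matrix. For any such
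sets $S\subset\R^n$ and $T\subset\R^N$,
\[
\E\sup_{x\in S,\,y\in T}\la Ay,x\ra\le
C\big(r(S)\,\widetilde w(T)+r(T)\,\widetilde w(S)\big).
\]
\end{thm}

For a Gaussian matrix, with $w$ in place of $\widetilde w$, this is Chevet's
inequality. The sets $U_k$, $U_m$ and the exponential matrix show that the
logarithm in $\widetilde w$ is necessary.

\medskip

We turn to the Restricted Isometry Property (RIP). By
\cite[Theorem 1.4]{ALLPT}, for independent isotropic log-concave rows and
$n\le N$ one has $\delta_m(A/\sqrt n)\le\theta$ with high probability when
$m\log^2(2N/m)\log\log(3m)\le c(\theta)n$. It is known that the factor
$\log^2(2N/m)$ cannot be reduced \cite{ALPT1}. We close this gap, again
without independence.

\begin{thm}
\label{ripintro}
Let $A$ be an isotropic log-concave $n\times N$ random matrix, $m\le N$ and
$0<\theta<1$. If $m\log^2(eN/m)\le c\,\theta^2n$, then
$\delta_m(A/\sqrt n)\le\theta$ with probability at least
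$1-\exp(-c\,\theta\sqrt n)$.
\end{thm}

For $m=N$ this says that $CN/\theta^2$ samples approximate the covariance
matrix to accuracy $\theta$, as in \cite{jams,cras}, even if the samples are
merely uncorrelated and jointly log-concave. For independent rows,
Theorem~\ref{ripind} gives a finer dependence on $\theta$.

\medskip

Let us describe the proof. Let $(P_t)$ be the Langevin semigroup of the law of
$A$. Replacing $e^p$ Lipschitz functions $f$ by $P_tf$ costs only $C\sqrt{tp}$
in the mean of their maximum, and by the KLS theorem the variance of $P_tf$
decays exponentially. A splitting of this kind, into a sub-gaussian part and
a remainder of small variance, was used by Eldan and Lehec \cite{EL} with
stochastic localization. If only the variance is used, one has to run the
semigroup for a time of order $\log(nN)$.

The main new point is that a Lipschitz matrix-valued map also relaxes
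exponentially fast \emph{in the operator norm}, at a rate independent of the
dimension (Theorem~\ref{decay}). This allows us to stop much earlier. Suppose
that $n/k\le N/m$. We run the semigroup for a time of order $\log(en/k)$ on
the forms $\la Ay,x\ra$, which replaces $A$ by a smoothed matrix
$\widetilde A$. We then run it for a time of order $\log(eN/m)$ on the
non-linear functions $|\widetilde Ay|$. What is left is controlled by a single
operator norm.

The decay follows from a matrix Poincar\'e inequality with no logarithmic
factor (Theorem~\ref{matrix}). We prove it by applying the scalar Poincar\'e
inequality to a truncated resolvent, evaluated at a random point just above
the spectrum. Locating the edge of the spectrum by a resolvent potential is
the barrier method of Batson, Spielman and Srivastava \cite{BSS}, which was
applied to covariance estimation in \cite{SV}. The normalization by the trace
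of the squared resolvent appears in \cite{ALO}.

\medskip

Section~\ref{prelim} fixes the notation and states the results that we quote.
Section~\ref{new} presents the estimates for matrix-valued maps. In
Section~\ref{bilinear} we apply them to bilinear forms and prove
Theorem~\ref{chevet}. Sections~\ref{submatrix} and \ref{rip} deal with
$A_{k,m}$ and with the RIP. The two theorems of Section~\ref{new} are proved
in Section~\ref{proofs}.

\section{Notation and preliminaries}
\label{prelim}

We write $|\cdot|$ for the Euclidean norm and for cardinality, and $B_2^N$,
$S^{N-1}$ for the Euclidean unit ball and sphere. The operator and
Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. The constants
$C,c$ may change from line to line. A matrix-valued map $R$ on $\R^D$ is
called \emph{$L$-Lipschitz} if $\|R(\xi)-R(\xi')\|\le L|\xi-\xi'|$ for all
$\xi,\xi'$. Note that the norm on the left is the operator norm. When $\R^D$
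carries a probability measure $\mu$, functions on $\R^D$ are regarded as
random variables.

A random vector is isotropic if it has mean zero and identity covariance. An
isotropic vector is log-concave if it has a density $e^{-V}$ with
$V\colon\R^D\to\R\cup\{+\infty\}$ convex. The following is the only recent
result on which our proofs depend.

\begin{thm}[{KLS theorem, \cite[Theorem 1.1]{BKL}}]
\label{kls}
There is an absolute constant $\rho\ge1$ such that
$\Var f(X)\le\rho^2\,\E|\nabla f(X)|^2$ for every isotropic log-concave vector
$X$, in any dimension, and every locally Lipschitz $f$ with
$\E f(X)^2<\infty$.
\end{thm}

A Poincar\'e inequality implies exponential concentration \cite{GM}. Thus for
such $X$, every $1$-Lipschitz $f$ and every $t\ge0$,
\begin{equation}
\label{conc}
\PP\big(f(X)\ge\E f(X)+C(1+t)\big)\le e^{-t}.
\end{equation}

\begin{defi}
A probability measure $\mu$ on $\R^D$ is admissible if it has a density
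$e^{-V}$, where $V$ is smooth and convex with bounded Hessian, and
\begin{equation}
\label{poinc}
\Var f\le\E|\nabla f|^2\quad\text{for all locally Lipschitz }f\in L_2(\mu).
\end{equation}
\end{defi}

Let $A$ be an isotropic log-concave matrix and $G$ an independent standard
Gaussian matrix. Then $A_\eps=(A+\eps G)/\sqrt{1+\eps^2}$ is isotropic and
log-concave, and its potential is smooth with bounded Hessian. By
Theorem~\ref{kls} the law of $A_\eps/\rho$ is admissible. Also
$\E f(A_\eps)\to\E f(A)$ as $\eps\to0$ for Lipschitz $f$. Hence, when we
estimate the mean of a Lipschitz function of $A$, we may assume that
\begin{equation}
\label{reduction}
A=\rho R,\quad\text{with $R$ centered and $1$-Lipschitz on $(\R^D,\mu)$, $\mu$ admissible.}
\end{equation}
Here $D=nN$ and $R$ is the identity map.

For an admissible $\mu$, let $(P_t)_{t\ge0}$ be the Markov semigroup generated
by $\Delta-\la\nabla V,\nabla\ra$. It preserves $\mu$, and it acts on
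matrix-valued maps entry by entry. We need the following standard facts. The
first is \cite[Theorem 4.2.5]{BGL}. The next two follow from the convexity of
$V$ by \cite[Theorem 4.7.2]{BGL}. The last is Herbst's argument applied to the
local logarithmic Sobolev inequality
\cite[Proposition 5.4.1 and Theorem 5.5.2]{BGL}.

\begin{prop}
\label{semi}
Let $\mu$ be admissible, let $f\colon\R^D\to\R$ be $1$-Lipschitz and let
$t>0$. Then
\begin{enumerate}
\item[\rm(i)] $\Var(P_tf)\le e^{-2t}\,\Var f\le e^{-2t}$;
\item[\rm(ii)] $P_tf$ is $1$-Lipschitz;
\item[\rm(iii)] $2t|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2\le2t$;
\item[\rm(iv)] $P_t(e^{\beta f})\le\exp(\beta P_tf+t\beta^2)$ for all $\beta>0$.
\end{enumerate}
\end{prop}

Applying (ii) to the functions $\la Ry,x\ra$, we see that $P_t$ also preserves
the class of $1$-Lipschitz matrix-valued maps.

For $p\ge1$ we set
\[
\varphi_N(p)=\sqrt{p\log(e+N/p)}.
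\]
Choose a $1/4$-net of cardinality at most $9^m$ in the unit sphere of each
$m$-dimensional coordinate subspace of $\R^N$, and let
$\cN_m=\cN_m(\R^N)\subset U_m$ be the union of these nets. With
$q=4m\log(eN/m)$ we have
\begin{equation}
\label{netsize}
|\cN_m|\le(9eN/m)^m\le e^{q},\qquad\varphi_N(q)\le3\sqrt m\log(eN/m).
\end{equation}
The usual approximation argument \cite[Section 4.4]{V}, applied to each
sub-matrix of $A$ and to each principal sub-matrix of $A^*A-n\,\Id$, gives
\begin{align}
\label{net1}
A_{k,m}&\le2\max_{x\in\cN_k(\R^n)}\ \max_{y\in\cN_m(\R^N)}\la Ay,x\ra,\\
\label{net2}
\delta_m(A/\sqrt n)&\le\frac2n\max_{y\in\cN_m}\big||Ay|^2-n\big|.
\end{align}

\section{New bounds for Lipschitz matrix-valued maps}
\label{new}

This section contains our two technical theorems. Their proofs, which do not
use Theorem~\ref{kls}, are postponed to Section~\ref{proofs}. For a Lipschitz
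map $F$ on $\R^D$ with symmetric values we define, almost everywhere, the
positive semi-definite matrix
\[
\Gamma(F)=\sum_{\alpha=1}^D(\partial_\alpha F)^2 .
\]

\begin{thm}
\label{matrix}
Let $\mu$ be an absolutely continuous probability measure on $\R^D$ satisfying
\eqref{poinc}. Let $F$ be a centered $1$-Lipschitz map into the symmetric
$d\times d$ matrices. Then
\[
\E\|F\|^2\le C_0\Big(\E\|\Gamma(F)\|+\big(\E\|F\|_{\HS}^2\big)^{1/2}\Big)\le2C_0d,
\]
where $C_0\ge1$ is an absolute constant.
\end{thm}

\noindent{\bf Remarks. 1.} The measure is not assumed to be log-concave.
Under Gaussian concentration the bound $\E\|F\|\le C\sqrt d$ follows from a
net argument. Under \eqref{poinc} that argument gives only $Cd$.

\noindent{\bf 2.} The inequalities of \cite{ABY,HT} multiply the term
involving $\Gamma(F)$ by a power of $\log d$. We need its coefficient to be
constant, because the inequality will be iterated. For Gaussian matrices,
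bounds in which the logarithm is traded for an additive error were obtained in
\cite{BBvH} by a different method.

\medskip

For log-concave measures, the iteration gives exponential decay.

\begin{thm}
\label{decay}
Let $\mu$ be admissible and let $F$ be a centered $1$-Lipschitz map into the
symmetric $d\times d$ matrices. Then for every $t\ge0$,
\[
\E\|P_tF\|^2\le Ce^{-ct}d.
\]
\end{thm}

We shall use this through the following consequence for Gram matrices.

\begin{cor}
\label{gram}
Let $\mu$ be admissible and let $R$ be a centered $1$-Lipschitz map into the
$n\times N$ matrices. Then for every $t\ge0$,
\[
\E\big\|P_t(R^*R)-\E R^*R\big\|\le Ce^{-c_0t}\sqrt{N(n+N)}+8,
\]
where $c_0>0$ is an absolute constant.
\end{cor}

\begin{proof}
Theorem~\ref{matrix}, applied to
$\left(\begin{smallmatrix}0&R\\R^*&0\end{smallmatrix}\right)$, shows that
$2\,\E\|R\|\le K:=C\sqrt{n+N}$. Let $\bar R=R/\max\{1,\|R\|/K\}$. The radial
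retraction onto a ball is $2$-Lipschitz in every normed space, so $\bar R$ is
$2$-Lipschitz. Since $\|\bar R\|\le K$, the $N\times N$ matrix
$\bar R^*\bar R$ is $4K$-Lipschitz. By Theorem~\ref{decay},
\[
\E\big\|P_t(\bar R^*\bar R)-\E\bar R^*\bar R\big\|\le CKe^{-c_0t}\sqrt N.
\]
The matrix $H=R^*R-\bar R^*\bar R$ vanishes unless $\|R\|>K$, and in that case
$\|H\|\le\|R\|^2\le4(\|R\|-\E\|R\|)^2$. Thus $\E\|H\|\le4$ by \eqref{poinc},
and $\E\|P_tH-\E H\|\le8$.
\end{proof}

\section{Estimates for suprema of bilinear forms}
\label{bilinear}

We now apply the results of Section~\ref{new} to log-concave matrices. The
first lemma measures the cost of running the semigroup.

\begin{lemma}
\label{cost}
Let $\mu$ be admissible and $p\ge1$. For any family of at most $e^p$ real
$1$-Lipschitz functions $f_i$ and any $t>0$,
\[
\E\max_if_i\le\E\max_iP_tf_i+2\sqrt{tp}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality and Proposition~\ref{semi}(iv), for $\beta>0$,
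\[
P_t\big(\max_if_i\big)\le\frac1\beta\log\sum_iP_t(e^{\beta f_i})
\le\max_iP_tf_i+t\beta+\frac p\beta .
\]
Take $\beta=\sqrt{p/t}$ and integrate with respect to $\mu$.
\end{proof}

The next theorem is the common source of Theorems~\ref{main} and
\ref{chevet}.

\begin{thm}
\label{finite}
Let $A$ be an isotropic log-concave $n\times N$ random matrix and $p,q\ge1$.
Let $S\subset B_2^n$ and $T\subset B_2^N$ be non-empty sets with $|S|\le e^p$
and $|T|\le e^q$. Then
\[
\E\max_{x\in S,\,y\in T}\la Ay,x\ra\le C\big(\varphi_n(p)+\varphi_N(q)\big).
\]
\end{thm}

\begin{proof}
Put $a=\log(e+n/p)$ and $b=\log(e+N/q)$. Transposing $A$ if necessary, we may
assume that $a\le b$. Then
\begin{equation}
\label{ab}
e^{-b}n\le e^{-a}n\le p,\qquad e^{-b}N\le q.
\end{equation}
Write $A=\rho R$ as in \eqref{reduction} and let $\widetilde R=P_aR$.
Lemma~\ref{cost}, applied to the functions $\la Ry,x\ra$ at time $a$, gives
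\begin{equation}
\label{first}
\E\max_{x\in S,\,y\in T}\la Ry,x\ra\le2\sqrt{a(p+q)}+\E\max_{y\in T}|\widetilde Ry|.
\end{equation}
The map $\widetilde R$ is centered and $1$-Lipschitz. For a unit vector $y$,
each coordinate of $\widetilde Ry$ has variance at most $e^{-2a}$, by
Proposition~\ref{semi}(i). Hence
$\|\E\widetilde R^*\widetilde R\|\le ne^{-2a}\le p$. With $t=b/c_0$,
Corollary~\ref{gram} and \eqref{ab} yield
\[
\E\|P_t(\widetilde R^*\widetilde R)\|\le p+Ce^{-b}(n+N)+8\le C(p+q).
\]
For every $y\in B_2^N$ we have, pointwise on $\R^D$,
\[
P_t|\widetilde Ry|\le\big(P_t|\widetilde Ry|^2\big)^{1/2}
=\la P_t(\widetilde R^*\widetilde R)y,y\ra^{1/2}
\le\|P_t(\widetilde R^*\widetilde R)\|^{1/2}.
\]
We apply Lemma~\ref{cost} a second time, now to the functions
$|\widetilde Ry|$, $y\in T$, and obtain
\begin{equation}
\label{second}
\E\max_{y\in T}|\widetilde Ry|\le2\sqrt{bq/c_0}+C\sqrt{p+q}.
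\end{equation}
Since $1\le a\le b$, the bounds \eqref{first} and \eqref{second} add up to at
most $C(\sqrt{ap}+\sqrt{bq})$, as required.
\end{proof}

The same method gives a two-sided estimate for $|Ay|$, which is needed in
Section~\ref{rip}.

\begin{thm}
\label{twosided}
Let $A$ be an isotropic log-concave $n\times N$ random matrix and $q\ge1$. If
$T\subset S^{N-1}$ is non-empty and $|T|\le e^q$, then
\[
\E\max_{y\in T}\big||Ay|-\sqrt n\big|\le C\varphi_N(q).
\]
\end{thm}

\begin{proof}
Write $A=\rho R$ as in \eqref{reduction}. By isotropy, $\E R^*R=\nu^2\Id$ with
$\nu=\sqrt n/\rho$. Let $b=\log(e+N/q)$, $t=b/c_0$ and
\[
Y=\|P_t(R^*R)-\nu^2\Id\|,\qquad s_y=(P_t|Ry|^2)^{1/2}\quad(y\in T).
\]
Since $|s_y^2-\nu^2|\le Y$, we have $|s_y-\nu|\le\min\{\sqrt Y,Y/\nu\}$. Fix
$\xi\in\R^D$, and let $\zeta$ be distributed as $|Ry|$ under the transition
probability $P_t(\xi,\cdot)$. Then $s=s_y(\xi)$ satisfies $s^2=\E\zeta^2$, and
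by Proposition~\ref{semi}(iii),
\[
\E(\zeta-s)^2=2s(s-\E\zeta)\le2\big(s^2-(\E\zeta)^2\big)\le4t.
\]
Therefore the $1$-Lipschitz functions $f_y=\big||Ry|-\nu\big|$ satisfy
\[
P_tf_y\le2\sqrt t+\min\{\sqrt Y,Y/\nu\}.
\]
We now use Corollary~\ref{gram} and the inequality $e^{-b}N\le q$. If
$n\le N$, then $\E\sqrt Y\le C\sqrt{e^{-b}N+1}\le C\sqrt q$. If $n>N$, then
$\E Y/\nu\le C(e^{-b}\sqrt N+1)\le C\sqrt q$. In both cases Lemma~\ref{cost}
gives
\[
\E\max_{y\in T}f_y\le2\sqrt{tq}+2\sqrt t+C\sqrt q\le C\varphi_N(q).\qedhere
\]
\end{proof}

We pass from finite sets to arbitrary ones by chaining.

\begin{proof}[Proof of Theorem~\ref{chevet}]
By homogeneity we may assume that $r(S)=r(T)=1$. Talagrand's majorizing
measure theorem \cite[Theorem 2.1.1]{T} provides non-empty sets
$T_j\subset T$, $j\ge0$, such that $|T_j|\le2^{2^j}$ and
\[
\sup_{y\in T}\sum_{j\ge0}2^{j/2}|y-\pi_j(y)|\le Cw(T),
\]
where $\pi_j(y)$ is a point of $T_j$ nearest to $y$. Let $j_0\ge0$ be the least
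integer with $2^{j_0}\ge w(T)^2$. Since $w(T)^2\ge2/\pi$, we have
$2^{j_0}\le2w(T)^2$.

For $y\in T$ put $\beta_{j_0}=1$ and $y_{j_0}=\pi_{j_0}(y)$. For $j>j_0$ put
$\beta_j=|\pi_j(y)-\pi_{j-1}(y)|$ and $y_j=(\pi_j(y)-\pi_{j-1}(y))/\beta_j$,
with $y_j=0$ if $\beta_j=0$. Then $y=\sum_{j\ge j_0}\beta_jy_j$ and
$\sum_j2^{j/2}\beta_j\le Cw(T)$. As $y$ varies, $y_j$ ranges over a set
$T_j'\subset B_2^N$ with $|T_j'|\le\exp(2^{j+1})$. Because $2^j\ge w(T)^2$ for
$j\ge j_0$,
\begin{equation}
\label{coeff}
\sum_{j\ge j_0}\beta_j\le C,\qquad
\sum_{j\ge j_0}\beta_j\varphi_N(2^j)\le C\widetilde w(T).
\end{equation}
Decompose each $x\in S$ in the same way as $\sum_{i\ge i_0}\alpha_ix_i$ with
$x_i\in S_i'$.

Let $Z_{ij}$ be the maximum of $\la Av,u\ra$ over $u\in S_i'$, $v\in T_j'$, and
let $\psi_{ij}=\varphi_n(2^i)+\varphi_N(2^j)\ge2^{(i+j)/4}$. We have
$\E Z_{ij}\le C\psi_{ij}$ by Theorem~\ref{finite} and $\Var Z_{ij}\le\rho^2$ by
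Theorem~\ref{kls}. Hence $Z=\sum_{i,j}|Z_{ij}-\E Z_{ij}|/\psi_{ij}$ satisfies
$\E Z\le C$, and $Z_{ij}\le(C+Z)\psi_{ij}$ for all $i,j$. By \eqref{coeff} and
its analogue for $S$,
\[
\la Ay,x\ra\le(C+Z)\sum_{i,j}\alpha_i\beta_j\psi_{ij}
\le C(1+Z)\big(\widetilde w(S)+\widetilde w(T)\big)
\]
for all $x\in S$ and $y\in T$. Taking the supremum and then the expectation
ends the proof.
\end{proof}

\section{Optimal bounds for norms of sub-matrices}
\label{submatrix}

The following statement contains Theorem~\ref{main}. It controls all sizes of
sub-matrices on a single event.

\begin{thm}
\label{akm}
Let $A$ be an isotropic log-concave $n\times N$ random matrix. Then
$\E A_{k,m}\le C\lambda_{k,m}$ for all $k\le n$ and $m\le N$. Moreover, for
every $t\ge0$,
\[
\PP\big(\exists\,k\le n,\ m\le N:\ A_{k,m}\ge C(\lambda_{k,m}+t)\big)\le e^{-t}.
\]
\end{thm}

\begin{proof}
Apply Theorem~\ref{finite} to $S=\cN_k(\R^n)$ and $T=\cN_m(\R^N)$, with
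$p=4k\log(en/k)$ and $q=4m\log(eN/m)$. Together with \eqref{netsize} and
\eqref{net1}, this gives the bound for the mean.

The function $A\mapsto A_{k,m}$ is $1$-Lipschitz, and
$\lambda_{k,m}\ge\sqrt k+\sqrt m$. So \eqref{conc}, with $t+4\lambda_{k,m}$ in
place of $t$, yields
\[
\PP\big(A_{k,m}\ge C(\lambda_{k,m}+t)\big)\le e^{-t}e^{-4\sqrt k}e^{-4\sqrt m}.
\]
It remains to sum over $k$ and $m$, using $\sum_{k\ge1}e^{-4\sqrt k}<1$.
\end{proof}

\noindent{\bf Remarks. 1.} In the form of \eqref{old}, the theorem gives
$\PP(A_{k,m}\ge Ct\lambda_{k,m})\le\exp(-t\lambda_{k,m})$ for $t\ge1$, with no
relation imposed between $n$ and $N$.

\noindent{\bf 2.} For the exponential matrix, the $m$ largest entries of one
row and the $k$ largest entries of one column give
$\E A_{k,m}\ge c\lambda_{k,m}$ (see \cite[Lemma 4.1]{unc}). A single entry
gives $\PP(A_{k,m}\ge s)\ge e^{-\sqrt2s}$ for all $s\ge0$.

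\section{The Restricted Isometry Property}
\label{rip}

We begin with general log-concave matrices.

\begin{thm}
\label{ripgen}
Let $A$ be an isotropic log-concave $n\times N$ random matrix, $m\le N$ and
$t\ge0$. With probability at least $1-e^{-t}$,
\[
\delta_m(A/\sqrt n)\le C(\eps+\eps^2),\qquad\text{where}\quad
\eps=\frac{\sqrt m\log(eN/m)+t}{\sqrt n}.
\]
\end{thm}

\begin{proof}
The variable $Z=\max_{y\in\cN_m}\big||Ay|-\sqrt n\big|$ is a $1$-Lipschitz
function of $A$. By Theorem~\ref{twosided}, \eqref{netsize} and \eqref{conc},
we have $Z\le C\eps\sqrt n$ with probability at least $1-e^{-t}$. By
\eqref{net2}, $\delta_m(A/\sqrt n)\le2(2\sqrt nZ+Z^2)/n$.
\end{proof}

Theorem~\ref{ripintro} follows on taking $t=c\,\theta\sqrt n$ with $c$ small
enough.

When the rows are independent, the dependence on $\theta$ can be improved. We
use Bourgain's truncation argument \cite{B}, in the form given in
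\cite[Section 6]{ALLPT}, with Theorem~\ref{akm} as the input.

\begin{thm}
\label{ripind}
Let $A$ be an $n\times N$ matrix with independent isotropic log-concave rows
$X_1,\ldots,X_n$. Let $0<\theta<1$ and suppose that $m\le N$ satisfies
\[
m\log(eN/m)\le c\,\theta^2n\qquad\text{and}\qquad m\log^2(eN/m)\le c\,\theta n.
\]
Then $\delta_m(A/\sqrt n)\le\theta$ with probability at least
$1-2e^{-c\theta^2n}-e^{-c\sqrt{\theta n}}$.
\end{thm}

\noindent{\bf Remark.} The first condition is the familiar one for Gaussian
matrices. The second is forced by the exponential matrix. Indeed, testing with
the vector $y\in U_m$ that maximizes $|\la X_1,y\ra|$, which is independent of
the other rows, gives $n\,\E\delta_m(A/\sqrt n)\ge cm\log^2(eN/m)-1$.

\begin{proof}
We first choose a small absolute constant $\eta\in(0,1)$, and then take
$c\le\eta$ small in terms of $\eta$. Set $B^2=1/(\eta\theta)$ and
$k=\lceil\eta\theta^2n\rceil\le n$. The first hypothesis implies
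$\eta\theta^2n\ge1$, so $k\le2\eta\theta^2n$ and
\[
k\log^2(en/k)\le C\sqrt{kn}\le C\sqrt\eta\,\theta n.
\]
By Theorem~\ref{akm} and the second hypothesis, with probability at least
$1-e^{-c\sqrt{\theta n}}$,
\[
A_{k,m}^2\le C(\sqrt\eta+c)\theta n\le\theta n/6.
\]
Suppose that this holds, and let $y\in U_m$. Since $kB^2\ge\theta n$, fewer
than $k$ indices $i$ satisfy $|\la X_i,y\ra|>B$. Consequently
\begin{equation}
\label{large}
\sum_{i=1}^n\big(\la X_i,y\ra^2-B^2\big)_+\le A_{k,m}^2\le\theta n/6.
\end{equation}
By log-concavity, $\E\la X_i,y\ra^4\le C$ (see \cite{Bo}). Hence
\begin{equation}
\label{bias}
\sum_{i=1}^n\E\big(\la X_i,y\ra^2-B^2\big)_+\le Cn/B^2\le\theta n/6.
\end{equation}
The variables $Y_i(y)=\min\{\la X_i,y\ra^2,B^2\}$ are independent, take values
in $[0,B^2]$, and have variance at most $C$. Since $B^2\theta=1/\eta$,
Bernstein's inequality \cite[Theorem 2.8.4]{V} gives
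\[
\PP\Big(\Big|\sum_{i=1}^n\big(Y_i(y)-\E Y_i(y)\big)\Big|>\frac{\theta n}6\Big)
\le2\exp\Big(-\frac{\theta^2n}{C(1+1/\eta)}\Big).
\]
We have $|\cN_m|\le e^{4c\theta^2n}$, so for small $c$ the union of these
events over $y\in\cN_m$ has probability at most $2e^{-c\theta^2n}$. Outside the
exceptional events, \eqref{large} and \eqref{bias} show that
$\big||Ay|^2-n\big|\le\theta n/2$ on $\cN_m$. We conclude by \eqref{net2}.
\end{proof}

\section{Proofs of results from Section \ref{new}}
\label{proofs}

\subsection{Proof of Theorem \ref{matrix}}

We need the Daleckii--Krein formula \cite[Theorem V.3.3]{Bh}. For a $C^1$
function $g$, write $g^{[1]}(z,z')=(g(z)-g(z'))/(z-z')$ when $z\ne z'$, and
$g^{[1]}(z,z)=g'(z)$.

\begin{lemma}
\label{DK}
If $g\in C^1(0,\infty)$, the map $H\mapsto g(H)$ is differentiable on the
positive definite matrices. In an orthonormal basis in which
$H=\mathrm{diag}(z_1,\ldots,z_d)$, its derivative in the direction $(b_{ij})$
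is the matrix $\big(g^{[1]}(z_i,z_j)\,b_{ij}\big)$.
\end{lemma}

The derivative is locally bounded, so the map is locally Lipschitz. We also
note that if a matrix-valued map $H$ is $L$-Lipschitz, then at each point of
differentiability, for all unit vectors $v,v'$,
\begin{equation}
\label{entry}
\sum_\alpha\la(\partial_\alpha H)v,v'\ra^2=|\nabla\la Hv,v'\ra|^2\le L^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{matrix}]
Let $\sigma^2=\E\|\Gamma(F)\|$ and $h^2=\E\|F\|_{\HS}^2$. Summing
\eqref{entry} for $F$ over an orthonormal basis of vectors $v'$ gives
$\sigma^2\le d$. Applying \eqref{poinc} to each entry of $F$ gives $h\le d$.
This proves the second inequality of the theorem.

If $h\le1$, then $\E\|F\|^2\le h^2\le h$ and we are done. So assume $h>1$, and
set
\[
\ell=\lceil h\rceil\le\min\{d,2h\},\qquad\kappa=\frac1{50},\qquad
\tau=\frac2\kappa\sqrt{\ell+\sigma^2}.
\]
Let $\lambda_1\ge\ldots\ge\lambda_d$ be the eigenvalues of $F$. By Weyl's
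inequality they are $1$-Lipschitz functions on $\R^D$.

\medskip
\noindent{\bf Step I: a truncated resolvent.}
For $z>0$ let
\[
g(z)=\frac1z\Big(1-\frac z\tau\Big)_+^2.
\]
This function is $C^1$, with $g'(z)=-(z^{-2}-\tau^{-2})_+$. In particular
$|g(z)-g(z')|\le|1/z-1/z'|$. Thus for all $z,z'>0$,
\begin{equation}
\label{gprop}
|g^{[1]}(z,z')|\le\frac1{zz'},\qquad\frac1z\le g(z)+\frac2\tau,
\end{equation}
and $g^{[1]}(z,z')=0$ when $z,z'\ge\tau$.

As $s$ increases from $\lambda_1$ to $\lambda_1+\tau$, the sum
$\sum_ig(s-\lambda_i)^2$ decreases strictly from $+\infty$ to $0$, and it
vanishes for larger $s$. Let $u_0>\lambda_1$ be the point at which it equals
$\kappa^2$. The number $u_0$ is non-decreasing in each $\lambda_i$, and adding
a constant to all the $\lambda_i$ adds the same constant to $u_0$. Hence $u_0$
is $1$-Lipschitz on $\R^D$. Define
\[
u=\max\{u_0,\lambda_\ell+\tau\},\qquad H=u\,\Id-F,\qquad\Psi=g(H).
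\]
Then $u$ is $1$-Lipschitz, $H$ is positive definite and $2$-Lipschitz, and
$\Psi$ is locally Lipschitz. Since $u\ge u_0>\lambda_1$,
\begin{equation}
\label{norm}
\|\Psi\|_{\HS}\le\kappa,\quad\text{with equality whenever }\lambda_1\ge\lambda_\ell+\tau.
\end{equation}
Let $z_i=u-\lambda_i$ and $W=\{i:z_i<\tau\}$. As $z_\ell\ge\tau$, we have
$|W|<\ell$. By \eqref{gprop} and the triangle inequality,
\begin{equation}
\label{window}
\sum_{i\in W}z_i^{-2}\le\Big(\kappa+\frac{2\sqrt\ell}\tau\Big)^2\le4\kappa^2.
\end{equation}

\medskip
\noindent{\bf Step II: $\Psi$ is close to a fixed matrix.}
Fix a point at which $F$ and $u$ are differentiable, and let $(v_i)$ be an
orthonormal basis with $Fv_i=\lambda_iv_i$ at this point. Put
$\gamma_{ij}=\sum_\alpha\la(\partial_\alpha H)v_i,v_j\ra^2$. Then
$\gamma_{ij}=\gamma_{ji}\le4$ by \eqref{entry}, and for every $i$,
\[
\sum_j\gamma_{ij}=\sum_\alpha|(\partial_\alpha u)v_i-(\partial_\alpha F)v_i|^2
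\le2+2\|\Gamma(F)\|.
\]
We use the first bound when $i,j\in W$, and the second when exactly one index
lies in $W$. The remaining pairs contribute nothing. By Lemma~\ref{DK},
\eqref{gprop} and \eqref{window},
\begin{align*}
\sum_\alpha\|\partial_\alpha\Psi\|_{\HS}^2
&=\sum_{i,j}g^{[1]}(z_i,z_j)^2\gamma_{ij}
\le\sum_{i,j\in W}\frac{\gamma_{ij}}{z_i^2z_j^2}
+\frac2{\tau^2}\sum_{i\in W}\frac1{z_i^2}\sum_{j\notin W}\gamma_{ij}\\
&\le64\kappa^4+\frac{16\kappa^2}{\tau^2}\big(1+\|\Gamma(F)\|\big).
\end{align*}
Let $M=\E\Psi$. Applying \eqref{poinc} to the entries of $\Psi$ in the standard
basis, and recalling the choice of $\tau$, we get
\begin{equation}
\label{var}
\E\|\Psi-M\|_{\HS}^2\le68\kappa^4.
\end{equation}
The matrix $M$ is deterministic and symmetric, and $\|M\|_{\HS}\le\kappa$. The
entries of $FM$ are therefore centered, and \eqref{poinc} also gives
\begin{equation}
\label{FM}
\E\|FM\|_{\HS}^2\le\E\,\mathrm{tr}\big(M\Gamma(F)M\big)\le\sigma^2\kappa^2.
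\end{equation}

\medskip
\noindent{\bf Step III: the largest eigenvalue.}
Note that $272\kappa^2<1/9$. By \eqref{var}, \eqref{FM} and Chebyshev's
inequality, the three inequalities
\[
\|\Psi-M\|_{\HS}\le\kappa/2,\qquad\|FM\|_{\HS}\le3\sigma\kappa,\qquad
\|F\|_{\HS}\le3h
\]
hold together with probability at least $2/3$. We claim that they imply
\begin{equation}
\label{top}
\lambda_1\le\tau+3\sqrt h+6\sigma.
\end{equation}
We may suppose that $\lambda_1>\tau+3\sqrt h$. Since
$\lambda_\ell\le\|F\|_{\HS}/\sqrt\ell\le3\sqrt h$, we then have
$\|\Psi\|_{\HS}=\kappa$ by \eqref{norm}. Let $Q$ be the spectral projection of
$F$ corresponding to the eigenvalues $\lambda_i$, $i\in W$. We have
$Q\Psi=\Psi$, so
\[
\|QM\|_{\HS}\ge\|\Psi\|_{\HS}-\|\Psi-M\|_{\HS}\ge\kappa/2.
\]
For $i\in W$ we have $\lambda_i>u-\tau>\lambda_1-\tau>0$. As $Q$ commutes
with $F$,
\[
3\sigma\kappa\ge\|FM\|_{\HS}\ge\|FQM\|_{\HS}\ge(\lambda_1-\tau)\|QM\|_{\HS}
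\ge(\lambda_1-\tau)\kappa/2.
\]
This proves \eqref{top}.

By \eqref{poinc}, $\Var\lambda_1\le1$, so $\lambda_1\ge\E\lambda_1-2$ with
probability at least $3/4$. This event meets the one on which \eqref{top}
holds, and therefore $\E\lambda_1\le\tau+3\sqrt h+6\sigma+2$. Also
$\E\lambda_1\ge0$, because the largest eigenvalue is a convex function of the
matrix and $\E F=0$. Since $h>1$ and $\tau^2\le C(h+\sigma^2)$, it follows
that $\E\lambda_1^2\le C(\sigma^2+h)$. The same argument for $-F$ bounds
$\E\lambda_d^2$. Finally, $\|F\|^2\le\lambda_1^2+\lambda_d^2$.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}

Write $F_t=P_tF$ and $a(t)=\E\|F_t\|^2$. Each $F_t$ is centered and
$1$-Lipschitz, and $a$ is non-increasing by Jensen's inequality.
Proposition~\ref{semi}(i), applied to the entries, gives
$\E\|F_t\|_{\HS}^2\le e^{-2t}d^2$.

Let $s>0$ and $v\in S^{d-1}$. We apply the first inequality of
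Proposition~\ref{semi}(iii) to the coordinates of $F_tv$ and sum. This gives,
pointwise on $\R^D$,
\[
2s\,\la\Gamma(F_{t+s})v,v\ra=2s\sum_{i=1}^d\big|\nabla P_s(F_tv)_i\big|^2
\le P_s\big(|F_tv|^2\big)\le P_s\big(\|F_t\|^2\big).
\]
The right-hand side does not depend on $v$. Taking the supremum over $v$ and
integrating, we find that $\E\|\Gamma(F_{t+s})\|\le a(t)/(2s)$. Now choose
$s=2C_0\ge2$ and apply Theorem~\ref{matrix} to $F_{t+s}$:
\[
a(t+s)\le\frac14\,a(t)+C_0e^{-(t+s)}d.
\]
The same theorem gives $a(0)\le2C_0d$. Since $e^{-s}\le1/2$, induction shows
that $a(js)\le2^{1-j}C_0d$ for every integer $j\ge0$. By monotonicity,
$a(t)\le4C_0\,2^{-t/s}d$ for all $t\ge0$.
\qed

\begin{thebibliography}{99}

\bibitem{unc} R.~Adamczak, R.~Lata{\l}a, A.E.~Litvak, A.~Pajor and
N.~Tomczak-Jaegermann, \emph{Chevet type inequality and norms of submatrices},
Studia Math. {\bf 210} (2012), 35--56; arXiv:1107.4066.

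\bibitem{ALLPT} R.~Adamczak, R.~Lata{\l}a, A.E.~Litvak, A.~Pajor and
N.~Tomczak-Jaegermann, \emph{Tail estimates for norms of sums of log-concave
random vectors}, Proc. London Math. Soc. {\bf 108} (2014), 600--637;
arXiv:1107.4070.

\bibitem{jams} R.~Adamczak, A.E.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann,
\emph{Quantitative estimates of the convergence of the empirical covariance
matrix in log-concave ensembles}, J. Amer. Math. Soc. {\bf 23} (2010),
535--561.

\bibitem{ALPT1} R.~Adamczak, A.E.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann,
\emph{Restricted isometry property of matrices with independent columns and
neighborly polytopes by random sampling}, Constr. Approx. {\bf 34} (2011),
61--88.

\bibitem{cras} R.~Adamczak, A.E.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann,
\emph{Sharp bounds on the rate of convergence of the empirical covariance
matrix}, C. R. Math. Acad. Sci. Paris {\bf 349} (2011), 195--200.

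\bibitem{ALO} Z.~Allen-Zhu, Z.~Liao and L.~Orecchia, \emph{Spectral
sparsification and regret minimization beyond matrix multiplicative updates},
Proc. 47th ACM Symposium on Theory of Computing (2015), 237--245.

\bibitem{ABY} R.~Aoun, M.~Banna and P.~Youssef, \emph{Matrix Poincar\'e
inequalities and concentration}, Adv. Math. {\bf 371} (2020);
arXiv:1910.13797.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry
of Markov diffusion operators}, Springer, 2014.

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan, \emph{A dimension-free
bound on the Poincar\'e constant of isotropic log-concave measures}, preprint
(2026), arXiv:2610.07728.

\bibitem{BBvH} A.S.~Bandeira, M.T.~Boedihardjo and R.~van Handel, \emph{Matrix
concentration inequalities and free probability}, Invent. Math. {\bf 234}
(2023), 419--487.

\bibitem{BSS} J.~Batson, D.A.~Spielman and N.~Srivastava,
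\emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. {\bf 41} (2012),
1704--1721.

\bibitem{Bh} R.~Bhatia, \emph{Matrix analysis}, Springer, 1997.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of
the Kannan--Lov\'asz--Simonovits conjecture}, preprint (2026),
arXiv:2610.05474.

\bibitem{Bo} C.~Borell, \emph{Convex measures on locally convex spaces}, Ark.
Mat. {\bf 12} (1974), 239--252.

\bibitem{B} J.~Bourgain, \emph{Random points in isotropic convex sets}, in:
Convex geometric analysis, Math. Sci. Res. Inst. Publ. 34, Cambridge Univ.
Press, 1999, 53--58.

\bibitem{EL} R.~Eldan and J.~Lehec, \emph{Bounding the norm of a log-concave
vector via thin-shell estimates}, in: Geometric aspects of functional
analysis, Lecture Notes in Math. 2116, Springer, 2014, 107--122.

\bibitem{GM} M.~Gromov and V.D.~Milman, \emph{A topological application of the
isoperimetric inequality}, Amer. J. Math. {\bf 105} (1983), 843--854.

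\bibitem{HT} D.~Huang and J.A.~Tropp, \emph{From Poincar\'e inequalities to
nonlinear matrix concentration}, Bernoulli {\bf 27} (2021), 1724--1744;
arXiv:2006.16561.

\bibitem{SV} N.~Srivastava and R.~Vershynin, \emph{Covariance estimation for
distributions with $2+\varepsilon$ moments}, Ann. Probab. {\bf 41} (2013),
3081--3111.

\bibitem{T} M.~Talagrand, \emph{The generic chaining}, Springer, 2005.

\bibitem{V} R.~Vershynin, \emph{High-dimensional probability}, Cambridge Univ.
Press, 2018.

\bibitem{Z} H.~Zhang, \emph{Weak and strong moments of log-concave measures},
preprint (2026), arXiv:2611.18867.

\end{thebibliography}

\end{document}
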